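\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Osc}{\operatorname{Osc}}

\begin{document}

\title[The Complexity of Simulating RBM]{The Complexity of Simulating Multidimensional\\ Reflected Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cost of sampling reflected Brownian motion (RBM) in the orthant for an arbitrary completely-$\mathcal S$ reflection matrix, that is, whenever the process exists as a semimartingale. In this class there need not be a Skorokhod map, and pathwise uniqueness can fail. In every fixed dimension we compute $n$ digits of the transition distribution in time polynomial in $n$. This yields an exact sampler that uses only fair coins and whose running time has finite moments of all orders. The method also samples the steady state. When the dimension is part of the input, we show that even crude approximate sampling is PSPACE-hard. This holds at time one, for a driftless RBM started at the origin, with identity covariance and a polynomially bounded reflection matrix.
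\end{abstract}

\maketitle

\section{Introduction}
This paper asks how much computation is needed to draw a sample of multidimensional reflected Brownian motion (RBM). We give two answers. In a fixed dimension every RBM can be sampled exactly, in a time that has finite moments of all orders. As the dimension grows, even approximate sampling is as hard as any problem solvable in polynomial space.

Harrison and Reiman \cite{HR} constructed RBM as a heavy traffic model for queueing networks with a single class of customers. Networks with several classes lead to a wider family of processes \cite{HN}, defined as follows. Let $X$ be a $d$-dimensional Brownian motion relative to some filtration, with $X(0)=0$, drift $\mu$ and positive definite covariance $\Sigma$. An RBM with reflection matrix $R$ is a continuous adapted process
\begin{equation}\label{eq:rbm}
Y(t)=Y(0)+X(t)+RL(t)
\end{equation}
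such that, for $i=1,\dots,d$,
\begin{itemize}
\item[1)] $Y_i(t)\ge0$ for all $t$,
\item[2)] $L_i$ is continuous, adapted and non-decreasing, with $L_i(0)=0$, and
\item[3)] $L_i$ increases only when $Y_i=0$.
\end{itemize}
The matrix $R$ is \emph{completely-$\mathcal S$} if every principal submatrix maps some non-negative vector to a strictly positive one. This condition is necessary for existence from every starting point \cite{RW}. It is also sufficient, and under it $(Y,L)$ is unique in law and $Y$ is strong Markov \cite[Theorem 1.3]{TW}.

\medskip\noindent
\textbf{RBM without a Skorokhod map.}
Exact simulation of diffusions began with rejection methods based on Girsanov's theorem \cite{BR}. General multivariate diffusions without boundary were first sampled at infinite expected cost \cite{BZ}, and recently at finite expected cost by Blanchet, Jin and Liu \cite{BJL}. These methods do not cover the singular term $RL$.

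Blanchet and Murthy \cite{BM} gave the first exact sampler for multidimensional RBM. They treat the Harrison--Reiman class, in which $I-R$ is non-negative with spectral radius less than one. There $Y$ is a Lipschitz function of $X$, and an $\ve$-strong approximation of $X$ \cite{BPR} can be refined until a proposal is accepted or rejected. They show that their expected running time is infinite and ask for a way around this. The same Lipschitz property is behind the steady-state approximations in \cite{BC}. The exact method of \cite{BK} for normal reflection in a planar wedge also has infinite expected cost.

For a general completely-$\mathcal S$ matrix there is a more basic obstacle. Equation \eqref{eq:rbm} can have several solutions for one input path \cite{BE}, and this can happen for Brownian input already when $d=2$ \cite{BB}. Refining $X$ then does not determine $Y$, however long we continue.

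\medskip\noindent
\textbf{Our contributions.}
In the first two theorems we fix rational data $\mu,\Sigma,R,Y(0)$, with $R$ completely-$\mathcal S$. Running times count the steps of a Turing machine.

\begin{theorem}\label{thm:exact}
Let $T>0$ be rational. There is an algorithm, using fair coins, that returns a dyadic cube such that a uniform point of this cube has exactly the law of $Y(T)$. Its running time $\mathcal T$ satisfies
\[
\Pr(\mathcal T>t)\le C\exp(-t^{c})
\]
for some $c,C>0$. The same holds for the stationary distribution, provided the law of $Y(t)$ converges to it exponentially fast in total variation.
\end{theorem}

Thus, after finitely many steps, all remaining binary digits of the sample are fair coin flips. Exponential convergence holds under the fluid stability condition of Dupuis and Williams \cite{DW}, by \cite{BL}. Theorem \ref{thm:exact} comes from a deterministic result.

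\begin{theorem}\label{thm:digits}
Given integers $n,T\ge1$ and a rational vector $y$ written with at most $n$ bits, one can compute $\Pr(Y(T)\le y)$ to within $2^{-n}$ in time polynomial in $n+T$.
\end{theorem}

The constants and the degree of the polynomial depend on the data. The next theorem shows that a bad dependence on the dimension is part of the problem itself.

\begin{theorem}\label{thm:hard}
Let $\mu=0$, $\Sigma=I$ and $Y(0)=0$. Given a completely-$\mathcal S$ matrix $R$ with integer entries of size at most $d^2$, it is PSPACE-hard to distinguish the cases
\[
\Pr\big(Y_1(1)\ge Y_2(1)+3\big)\ge0.9\qquad\text{and}\qquad \Pr\big(Y_2(1)\ge Y_1(1)+3\big)\ge0.9 .
\]
This remains so when the oscillation constant $\kappa$ in \eqref{eq:osc} is $O(d^6)$. Hence, unless $\mathrm{BPP}=\mathrm{PSPACE}$, no algorithm with expected running time polynomial in $d$ samples $Y(1)$ for these matrices, even to within Prokhorov distance $1/4$.
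\end{theorem}

No parameter in Theorem \ref{thm:hard} is exponentially large. In the Harrison--Reiman class, plain time discretization reaches any fixed accuracy at a cost polynomial in $d$ and the Lipschitz constant. Theorem \ref{thm:hard} says that the oscillation constant, which replaces the Lipschitz constant in the general theory, gives no such guarantee. The reason is that an RBM started at the origin passes through infinitely many scales before time one, and it can perform a step of a computation every few scales.

Several ideas are borrowed. The lazy comparisons in our sampler follow \cite{BM} and \cite{Dev}. Repeated squaring of compressed evolution operators appears in \cite{EOZ}, and our interpolation rule is that of \cite{DD}. Gaining regularity from translation invariance is standard for elliptic equations \cite{CC}. Our error bound is a quantitative form of Williams' invariance principle \cite{W}. Its proof uses the loss of memory across scales that underlies the uniqueness proofs in \cite{BP,KW,TW,CK}. Computation by constrained random walks over an infinite horizon is due to Gamarnik \cite{G}, and computation on geometrically shrinking time scales appears in \cite{AM}.

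We stress that Theorems \ref{thm:exact} and \ref{thm:digits} are complexity statements. The algorithms have finitely many constants built in. These come from direct estimates, with no compactness argument, and for the steady state they include the constants of exponential convergence. They are far too large for practical use.

\section{Overview of the sampling scheme}\label{sec:overview}
We write $|\cdot|$ for the maximum norm and $\one$ for the vector of ones. The symbol $\|\cdot\|$ denotes the supremum norm of a function, the associated operator norm, and the total variation norm. In Sections \ref{sec:overview} and \ref{sec:scheme} and in the Appendix, positive constants $c,C$ and small exponents $\alpha,\beta,\delta$ depend only on the data and may change from line to line. Replacing $(\mu,\Sigma)$ by $(T\mu,T\Sigma)$, we take $T=1$ in Theorem \ref{thm:exact}.

\subsection{Refine until accept / reject from probabilities of cubes}
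A dyadic cube of depth $n$ is a set $2^{-n}(k+[0,1)^d)$ with $k\in\Z_+^d$. Suppose that a probability measure $\nu$ on $\R_+^d$ meets the following requirements.
\begin{itemize}
\item[R1)] For a cube $\A\subset[0,m]^d$ of depth $n$, the number $\nu(\A)$ can be computed to within $2^{-k}$ in time polynomial in $k+m+n$.
\item[R2)] $\nu(|x|>m)\le Ce^{-cm}$ and $\nu(\min_ix_i\le\theta)\le C\theta^\beta$.
\item[R3)] $\nu$ has a density $q$ that is Lipschitz on $[\theta,\infty)^d$ with constant $C\theta^{-d-1}$, for every $\theta\le1$.
\end{itemize}

List the cubes of depth $0$ in order of distance from the origin, and assign to them consecutive subintervals of $[0,1)$ of lengths $\nu(\A)$. Divide the interval of each cube among its $2^d$ children in the same way. A uniform variable $U$ then selects cubes $\A_0\supset\A_1\supset\cdots$, distributed as the cubes containing a sample of $\nu$.

For a cube $\A$ of depth $n$, let $a(\A)$ be a computed value of $2^{nd}\nu(\A)$ with error at most $2^{-n/2}$. Call $\A$ \emph{flat} if
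\[
n\ge n_0,\qquad \A\subset[2^{-n/(4d+4)},\infty)^d,\qquad a(\A)\ge6\cdot2^{-n/2}.
\]
On such a cube $q$ has Lipschitz constant $C2^{n/4}$. We choose $n_0$ so that $q$ varies there by at most $2^{-n/2}$. Then $\frac23a(\A)\le q\le\frac43a(\A)$ on $\A$.

\begin{algorithm}[ht]
\caption{Exact sampling from $\nu$}\label{alg:sample}
\begin{algorithmic}
\State Reveal digits of $U$ and find $\A_0,\A_1,\dots$, up to the first flat cube $\A$
\Repeat
\State Take $Z$ uniform in $\A$ and $V$ uniform in $[0,1]$, revealing digits on demand
\State Approximate $q(Z)$ by the averages of $q$ over deeper and deeper cubes containing $Z$,
\State \quad until it is decided whether $2a(\A)V<q(Z)$
\Until{$2a(\A)V<q(Z)$}
\State \textbf{Return} the cube specified by the revealed digits of $Z$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sampler}
Under R1)--R3), a uniform point of the cube returned by Algorithm \ref{alg:sample} has law $\nu$, and $\Pr(\mathcal T>t)\le C\exp(-t^c)$.
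\end{lemma}
\begin{proof}
The maximal flat cubes form a deterministic disjoint family, and the first step picks each with probability $\nu(\A)$. The loop is rejection sampling from $\nu(\cdot\mid\A)$, with acceptance probability at least $1/3$. Given the run of the algorithm, the unrevealed digits of $Z$ are fair. So the output is exact if the algorithm halts.

For large $m$, each of the following events fails with probability at most $Ce^{-cm}$.
\begin{itemize}
\item[1)] $\A_0\subset[0,m]^d$ and $\A_m$ is flat. This follows from R2), since the cubes of depth $m$ in $[0,m]^d$ with $a(\A)<6\cdot2^{-m/2}$ have total mass at most $7m^d2^{-m/2}$.
\item[2)] $U$ is at distance at least $2^{-(d+1)m}$ from the $O(m^d2^{dm})$ endpoints belonging to cubes of depth at most $m$ in $[0,m]^d$.
\item[3)] At most $m$ proposals are made, and each has $|2a(\A)V-q(Z)|\ge2^{-m}$. Here we use that $a(\A)\ge2^{-m/2}$ on the event in 1).
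\end{itemize}
On these events every comparison is decided by $O(m)$ digits of polynomially many cube probabilities. By R1), $\mathcal T\le m^C$.
\end{proof}

\subsection{Approximate reflection}
To obtain R1) we compare RBM with processes that are pushed slightly before they reach the boundary. Let $K\subset\{1,\dots,d\}$ and $D_K=\{x\in\R^d:x_i\ge0,\ i\in K\}$. An \emph{$\ve$-path for $K$} with input $x$ is a continuous solution of $y=y(0)+x+Rl$ in $D_K$, with $x(0)=l(0)=0$. We require that $l_i=0$ for $i\notin K$, and that for $i\in K$ the function $l_i$ is non-decreasing and increases only when $y_i\le\ve$. By \cite[Theorem 5.1]{W}, there is $\kappa\ge1$, depending only on $R$, such that on every time interval
\begin{equation}\label{eq:osc}
\Osc(y)+\Osc(l)\le\kappa\big(\Osc(x)+\ve\big).
\end{equation}
Here $\Osc(f)=\sup_{s,t}|f(t)-f(s)|$.

An \emph{$\ve$-solution for $K$} is an adapted process $Y^\ve$ whose trajectories are $\ve$-paths for $K$ with input $X$. Given the past at a stopping time, the future of an $\ve$-solution is again an $\ve$-solution. We let $Y^K$ be the $0$-solution built from the RBM with data $(\mu_K,\Sigma_{KK},R_{KK})$, its pushing process, and an independent Brownian motion for the rest of $X$. It is strong Markov and is invariant under translations of the coordinates outside $K$. Its semigroup is $P^K_t$, and we drop $K$ when $K=\{1,\dots,d\}$. The next two statements are proved in the Appendix.

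\begin{lemma}\label{lem:reg}
\textup{(a)} For $t\le1$ and $x,x'\in D_K$, we have $\|P^K_t(x,\cdot)-P^K_t(x',\cdot)\|\le C(|x-x'|/\sqrt t)^\alpha$.

\textup{(b)} Uniformly in the starting point, the law of $Y(1)$ satisfies R3), and $\Pr(Y_i(1)\in I)\le C|I|^\beta$ for every interval $I$.
\end{lemma}

\begin{proposition}\label{prop:rate}
Let $Y^\ve$ be an $\ve$-solution for $K$ started at $y$. For $t\le1$ and every $1$-Lipschitz $f$ with $\|f\|\le1$,
\[
|\E f(Y^\ve(t))-P^K_tf(y)|\le C\ve^\delta .
\]
\end{proposition}

\subsection{An outline of the computation}
By Proposition \ref{prop:rate}, a random walk with $4^J$ steps per unit time gives $n$ correct digits when $J$ is a multiple of $n$. We cannot afford to run this walk. Instead we raise its transition operator to the fourth power $J$ times. After $4^j$ steps the kernel is local on the scale $2^j$, and it is translation invariant in each coordinate that is large on that scale. It is also very smooth in the $i$-th starting coordinate on the scale $\min(x_i,2^j)$, whatever happens at the corners. These properties let us store every power in a table of polynomial size.

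\section{The exact sampling scheme}\label{sec:scheme}

\subsection{A pushed random walk}
For each nonempty $K$ choose $c^K\in\Z_+^d$, supported on $K$, such that $Rc^K\in\Z^d$ and $(Rc^K)_i\ge1$ for $i\in K$. Given $w\in\R^d$, repeat the move
\[
w\leftarrow w+Rc^{K(w)},\qquad K(w)=\{i:w_i<1\},
\]
until $K(w)$ is empty, and call the result $\Pi(w)$.

This procedure stops. Let $b=\max_K|Rc^K|$ and let $w^-$ be the negative part of the initial point. No coordinate ever falls below $-|w^-|-b$, and a coordinate in $K(w)$ stays below $1+b$ during that move. After a translation, the polygonal trajectory is therefore an $\ve$-path with zero input and $\ve=|w^-|+2b+1$. By \eqref{eq:osc} there are at most $C(1+|w^-|)$ moves. Note that $\Pi$ is a translation by an integer vector on each cube $k+[0,1)^d$, $k\in\Z^d$.

Fix a large integer $J$. Let $\xi_1,\xi_2,\dots$ be independent $N(2^{-J}\mu,\Sigma)$ vectors, let $W_0\in\R_+^d$, and put
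\[
W_k=\Pi(W_{k-1}+\xi_k)=W_{k-1}+\xi_k+R\lambda_k ,
\]
where $\lambda_k$ is the sum of the vectors $c^K$ used. Let $Q$ be the transition operator of $W$. We have $|\lambda_k|\le C(1+|\xi_k|)$, and $\lambda_{k,i}>0$ forces $W_{k-1,i},W_{k,i}\le C(1+|\xi_k|)$. So the polygonal interpolation of $W$ is an $\ve$-path with $\ve=C(1+\max_k|\xi_k|)$. By \eqref{eq:osc}, for $1\le m\le4^J$,
\begin{equation}\label{eq:tail}
\Pr\big(W\text{ moves by more than }u\sqrt m\text{ within }m\text{ steps}\big)\le Ce^{-cu^2}.
\end{equation}
The intermediate positions visited by $\Pi$ are included in this bound.

\begin{lemma}\label{lem:walk}
\textup{(a)} For $1\le m\le4^J$ and $x,x'\in\R^d_+$,
\[
\|Q^m(x,\cdot)-Q^m(x',\cdot)\|\le C\big((1\vee|x-x'|)/\sqrt m\big)^\alpha .
\]
\textup{(b)} If $W_0=2^JY(0)+\one$, then for all $y$ and all integers $T\ge1$,
\[
|\Pr(W_{T4^J}\le2^Jy)-\Pr(Y(T)\le y)|\le CT2^{-\delta J}.
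\]
\end{lemma}
\begin{proof}
Part (a) is proved in the Appendix. For (b), let $h=4^{-J}$ and realize $\xi_k$ as $2^J(X(kh)-X((k-1)h))$. Let $L$ grow linearly by $2^{-J}\lambda_k$ during $[kh,(k+1)h]$, so that $L$ is adapted. Put $Y^\ve=2^{-J}(W_0+AJ\one)+X+RL$, where $A$ is a large constant. Use this definition until $2^JX$ first oscillates by $J$ within one step, and continue afterwards as an RBM. The switch occurs before time $1$ with probability at most $C4^Je^{-cJ^2}$. Before the switch, $2^JY^\ve-AJ\one$ is within $CJ$ of $W_k$ during $[kh,(k+1)h]$. Hence $Y^\ve$ is an $\ve$-solution with $\ve=CJ2^{-J}$.

Let $\widetilde Q$ be $Q^{4^J}$ with lengths multiplied by $2^{-J}$. Proposition \ref{prop:rate} and Lemma \ref{lem:reg}(a) give $\|(\widetilde Q-P_1)f\|\le C2^{-\delta J}$ when $f$ is $1$-Lipschitz and $\|f\|\le1$. By mollification, and with a smaller $\delta$, this extends to the H\"older functions $P_s1_{\{\cdot\le y\}}$, $s\ge1$. By Lemma \ref{lem:reg}(b) it extends to $1_{\{\cdot\le y\}}$ itself. Now use
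\[
\widetilde Q^T-P_T=\sum_{k<T}\widetilde Q^k(\widetilde Q-P_1)P_{T-1-k},
\]
and use Lemma \ref{lem:reg}(a) to remove the shift $2^{-J}\one$ of the starting point.
\end{proof}

\subsection{Smoothness and interpolation}
Put $p=J^3$, and let $M$ be the power of two in $[p^3,2p^3)$.

\begin{lemma}\label{lem:smooth}
Let $0\le j\le J$, $m\ge4^j$ and $\eta=2^j/M$, and write $\Delta g(x)=g(x+\eta e_i)-g(x)$. For large $J$, bounded $g$, and $x\in\R_+^d$ with $x_i\ge2^{j-1}$,
\[
|\Delta^{2p}Q^mg(x)|\le128^{-p}\|g\|.
\]
\end{lemma}
\begin{proof}
Let $\|g\|=1$. The function $Q^mg$ is a Gaussian convolution of a function bounded by $1$, so
\begin{equation}\label{eq:gauss}
\|\partial_i^{2p}Q^mg\|\le(Cp)^p .
\end{equation}
If $2^j\le p^2$, this gives the bound $(Cp\eta^2)^p\le(C/p)^p$.

If $2^j>p^2$, let $m_0=\lfloor4^j/p^3\rfloor\ge p$. Lemma \ref{lem:walk}(a) gives $\|\Delta Q^{m_0}\|\le Cp^{-\alpha/2}\le1/100$. Put $g'=Q^{m-2pm_0}g$, and expand both $\Delta^{2p}Q^{2pm_0}g'(x)$ and $(\Delta Q^{m_0})^{2p}g'(x)$ into $4^p$ signed terms. In corresponding terms the walk receives the same number of shifts by $\eta e_i$. In the first expansion they all occur at time $0$, and in the second at multiples of $m_0$. Drive both walks by the same $\xi_k$. They end at the same point unless the $i$-th coordinate of the unshifted walk, intermediate positions included, falls below $1$ within $2pm_0$ steps. By \eqref{eq:tail} this has probability at most $Ce^{-cp^2}$. Therefore $|\Delta^{2p}Q^mg(x)|\le100^{-2p}+C4^pe^{-cp^2}$.
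\end{proof}

Let $G_0=M^{-1}\Z_+$. Obtain $G_{j+1}$ from $G_j$ by deleting the odd multiples of $2^j/M$ that lie in $[2^j,\infty)$. Then $G_j$ contains all non-negative multiples of $2^j/M$ and has no other points beyond $2^j$. For $j\le J$, an interval of length $2^jJ^{O(1)}$ contains $J^{O(1)}$ points of $G_j$.

We use Lagrange interpolation at $2p$ equally spaced nodes, evaluated between the two middle nodes. Every weight is at most $1$ in absolute value. Indeed, take nodes $-p+1,\dots,p$ and, by symmetry, $0\le x\le1/2$. The numerator of each weight is at most $(p-x)\prod_{k=1}^{p-1}(k^2-x^2)\le p!(p-1)!$, and its denominator is at least $p!(p-1)!$.

Let $I_0$ extend functions from $G_0^d$ to $[1,\infty)^d$ by applying this rule in each coordinate. Let $E_j$ extend functions from $G_{j+1}^d$ to $G_j^d$, again coordinate by coordinate, filling in a deleted point $x$ from the nodes $x\pm(2k-1)2^j/M$, $1\le k\le p$. Put $I_j=I_0E_0\cdots E_{j-1}$, and let $S_j$ denote restriction to $G_j^d$. For $j\le J$ all these operators have norm at most
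\[
\Gamma=(2p)^{d(J+1)} .
\]
The weights $I_j(w,\cdot)$ are supported within distance $2p2^j/M\le2^j$ of $w$. In any coordinate with $w_i\ge2^{j+1}$, they are invariant under upward translation by multiples of $2^j/M$.

\begin{lemma}\label{lem:interp}
For $j\le J$, we have $\|(I_jS_j-1)Q^{4^j}\|\le d(J+1)\Gamma^22^{-p}$.
\end{lemma}
\begin{proof}
We have $I_jS_j-1=(I_0S_0-1)+\sum_{k<j}I_k(E_kS_{k+1}-S_k)$. After telescoping over the $d$ coordinates, it is enough to bound each one-dimensional interpolation error by $2^{-p}$ on functions $Q^{4^j}g$ with $\|g\|\le1$. For $I_0$ this follows from \eqref{eq:gauss} and the Lagrange remainder formula.

For $E_k$, the error at a deleted point is a polynomial of degree $4p-2$ in the shift by $2^k/M$, applied at the leftmost node. Its coefficients have absolute sum at most $2p+1$. It annihilates polynomials of degree less than $2p$, so it is divisible by $\Delta^{2p}$. The coefficients of $(1-z)^{-2p}$ up to degree $2p-2$ sum to at most $16^p$. So the coefficients of the quotient have absolute sum at most $(2p+1)16^p\le64^p$. All nodes lie beyond $2^{k-1}$, and Lemma \ref{lem:smooth} applies.
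\end{proof}

\subsection{Repeated squaring}
Fix $y\ge0$, and let $b=2^Jy$ and $f=1_{\{\cdot\le b\}}$. Define matrices and vectors indexed by $G_j^d$,
\[
A_j=S_jQ^{4^j}I_j,\qquad f_j=S_jQ^{4^j}f .
\]
Put $\tau=\Gamma^42^{-p}$. Since $A_j^4=S_jQ^{4^j}(I_jS_jQ^{4^j})^3I_j$, and similarly for $A_j^3f_j$, Lemma \ref{lem:interp} gives, for large $J$,
\begin{equation}\label{eq:rec}
\|A_{j+1}-S_{j+1}A_j^4E_j\|\le\tau,\qquad\|f_{j+1}-S_{j+1}A_j^3f_j\|\le\tau .
\end{equation}

We next define a compression $\mathcal C_j$. Let $s=p2^j$.
\begin{itemize}
\item[1)] For a matrix, let $\hat x_i=\min(x_i,s)$. Replace row $x$ by row $\hat x$, truncated to the columns within $s/2$ of $\hat x$ and then translated by $x-\hat x$.
\item[2)] For a vector, set the entry at $x$ to zero if $x_i>b_i+s$ for some $i$. Otherwise use the entry at the point obtained by moving every coordinate in $(s,b_i-s)$ to $s$.
\end{itemize}
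The map $\mathcal C_j$ is linear and does not increase norms. Its output is determined by $J^{O(1)}$ entries of its input. Moreover,
\begin{equation}\label{eq:comp}
\|\mathcal C_jA_j-A_j\|\le\tau,\qquad\|\mathcal C_jf_j-f_j\|\le\tau .
\end{equation}
To see this, note that row $x$ of $A_j$ is $\E_xI_j(W_{4^j},\cdot)$. By \eqref{eq:tail}, the walk moves by at most $s/4$ in $4^j$ steps, except with probability $Ce^{-cp^2}$. In that case the walks from $x$ and from the modified point, driven by the same noise, are translates of each other. The support and invariance properties of $I_j$ then give the first bound, and the definition of $f$ gives the second.

\begin{algorithm}[ht]
\caption{Computing $\Pr(Y(T)\le y)$}\label{alg:square}
\begin{algorithmic}
\State Compute the entries of $\hat A_0=\mathcal C_0A_0$ and $\hat f_0=\mathcal C_0f_0$ to within $2^{-2p}$
\For{$j=0,\dots,J-1$}
\State $\hat A_{j+1}\leftarrow\mathcal C_{j+1}(S_{j+1}\hat A_j^4E_j)$ and $\hat f_{j+1}\leftarrow\mathcal C_{j+1}(S_{j+1}\hat A_j^3\hat f_j)$
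\State Round the stored entries to multiples of $2^{-2p}$
\EndFor
\State \textbf{Return} $(I_J\hat A_J^{T-1}\hat f_J)(2^JY(0)+\one)$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:digits}]
Take $J$ to be a large constant multiple of $n+T$, so that the error in Lemma \ref{lem:walk}(b) is at most $2^{-n-1}$. Let $e_j=\|\hat A_j-A_j\|+\|\hat f_j-f_j\|$. We have $e_0\le C\tau$. By \eqref{eq:rec} and \eqref{eq:comp}, $e_{j+1}\le C\Gamma^4(e_j+\tau)$ as long as $e_j\le1$. Therefore
\[
e_J\le(C\Gamma^4)^{J+1}\tau=2^{-J^3+O(J^2\log J)} .
\]
Also $I_JA_J^{T-1}f_J=(I_JS_JQ^{4^J})^Tf$. By Lemma \ref{lem:interp} and $T\le J$, the output differs from $Q^{T4^J}f(2^JY(0)+\one)$ by at most $(C\Gamma)^{T+1}(e_J+\tau)\le2^{-n-1}$.

It remains to count operations. Every stored entry after the first step, and also the output, is obtained by multiplying a sparse row by at most $J^{O(1)}$ local matrices. Each intermediate row has $J^{O(1)}$ nonzero entries, and these are rationals with $J^{O(1)}$ bits.

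An entry in the first step is a Gaussian expectation. Discard the event $|\xi_1|>p$. The remaining region splits into $J^{O(1)}$ rational boxes, on each of which $\Pi$ is a translation and the integrand is an explicit polynomial times the Gaussian density. Expanding the exponential to $J^{O(1)}$ terms and integrating term by term gives the required accuracy in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
For the law of $Y(1)$, requirement R1) follows from Theorem \ref{thm:digits} by inclusion and exclusion. Requirements R2) and R3) follow from \eqref{eq:osc} and Lemma \ref{lem:reg}(b).

Now suppose $\|P_t(Y(0),\cdot)-\pi\|\le Ce^{-ct}$. Then R1) for $\pi$ follows from Theorem \ref{thm:digits} with $T=O(k)$. Taking $t$ to be a small multiple of $m$ and using \eqref{eq:osc} gives $\pi(|x|>m)\le Ce^{-cm}$. The rest of R2), and R3), follow from $\pi=\pi P_1$ and Lemma \ref{lem:reg}(b). In both cases Lemma \ref{lem:sampler} applies.
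\end{proof}

\section{Computational complexity in high dimensions}
This section proves Theorem \ref{thm:hard}. Here $X=B$ is a standard Brownian motion, and all constants are absolute. We build an RBM that acts as a clocked logic circuit, whose clock is a sum of many independent local times. A rare fluctuation resets the circuit. The last reset occurs so close to time $0$ that the computation has finished by time $1$.

\subsection{The network}
Fix a language in PSPACE, a machine deciding it, and an input word. Make the halting configurations fixed points of the one-step map, and encode configurations so that the initial one is the all-ones word. Write the one-step map as a layered circuit of NOR gates, copying wires by pairs of negations, and identify the output layer with the input layer.

In polynomial time this produces a ring of $P\ge6$ layers, indexed modulo $P$, in which every gate takes its inputs from the preceding layer. Let $w_{-1}$ be the all-zero word on layer $-1$. Let $w_k$ be the word that layer $k$ computes from $w_{k-1}$, so that $w_0$ is all ones. By carrying the accept and reject flags around the ring, we may mark a ``yes'' gate and a ``no'' gate in every layer with the following property. For $k\ge2^n$, the marked gate with the correct answer is true in $w_k$, and the other is false. Here $n$ is polynomial in the input length.

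Add to each layer $j$ a \emph{timing gate} $c_j$ that has no inputs and is not an input of any gate. It is true in every $w_k$, $k\ge0$. Increase $n$ so that it is large and bounds the number of gates.

Our RBM has the following coordinates. There are $m=n^{32}$ \emph{clock sources} and one \emph{reset source}, labelled $0$. Each source satisfies $Y_i=B_i+L_i$, so that $L_i(t)=\max_{s\le t}(-B_i(s))$. Let $\ell$ be the sum of the $L_i$ over the clock sources. There is one coordinate $f$, whose pushing process we call $F$, with
\begin{equation}\label{eq:F}
Y_f=B_f+F+n^{24}\ell-n^{55}L_0 .
\end{equation}
For each gate $g$, in layer $j$ say, there is a coordinate
\begin{equation}\label{eq:gate}
Y_g=B_g+L_g-\ell+I_g,\qquad I_g=n\sum_{i\notin\{j-1,j\}}L_{c_i}+n^2\sum_{g'\text{ input of }g}L_{g'}+nF\,1_{\{j\ne0\}} .
\end{equation}
Finally, $Y_1=B_1+L_1+n^2\sum_gL_g$, with the sum over the ``yes'' gates, and $Y_2$ is defined likewise from the ``no'' gates.

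These equations define an integer matrix $R$ with unit diagonal and entries of size at most $d^2$. The rows of the sources are rows of the identity, and negative entries occur only in the columns of the sources. On any principal submatrix, the vector equal to $1$ on sources and to $d^3+1$ elsewhere has a positive image. So $R$ is completely-$\mathcal S$.

For an $\ve$-path, evaluate $y_i$ at the last time in the interval at which $l_i$ increases. This gives $\Osc(l_i)\le\Osc(x)+\ve$ for a source, and then $\Osc(l_i)\le(1+d^3)(\Osc(x)+\ve)$ for every other coordinate. Hence $\kappa=O(d^6)$.

\subsection{The last reset}
Let $b(t)$ be the maximum of $|B_i(s)|$ over $s\le t$ and over all coordinates $i$ other than the clock sources.

\begin{lemma}\label{lem:reset}
With probability tending to $1$ as $n\to\infty$, there is a time $s_*<1$ such that
\begin{itemize}
\item[1)] $b(t)\le\ell(t)/10$ for $t\in[s_*,1]$,
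\item[2)] $F$ is constant on $[s_*,1]$, with $n^{10}\ell(s_*)\le F(s_*)\le n^{55}\ell(s_*)$, and
\item[3)] $\ell(1)\ge m/2$ and $\ell(1)\ge2^{4^n/2-1}\ell(s_*)>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Put
\[
\lambda=m\sqrt{2/\pi},\quad a=n\sqrt{2/\pi},\quad\eta=n^{-12},\quad\zeta=n^{-14},\quad N=\lceil n^3e^{a^2/2}\rceil .
\]
The variable $\ell(t)/\sqrt t$ is a sum of $m$ independent absolute values of standard normals. Apply Gaussian concentration on a geometric grid of ratio $1+\zeta/10$, and use monotonicity between grid points. Except with probability $CN\zeta^{-1}e^{-c\zeta^2m}\to0$,
\begin{equation}\label{eq:good}
|\ell(t)-\lambda\sqrt t|\le\zeta\lambda\sqrt t\quad\text{and}\quad b(t)\le\zeta\lambda\sqrt t\qquad\text{for }2^{-N-n}\le t\le1 .
\end{equation}
For such $t$, equation \eqref{eq:F} reads
\[
Y_f(t)=F(t)-n^{55}\big(L_0(t)-a\sqrt t+\theta(t)\sqrt t\big),\qquad|\theta(t)|\le\eta/2 .
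\]
Call $t$ \emph{high} if $L_0(t)\ge(a-\eta)\sqrt t$, and \emph{very high} if $L_0(t)\ge(a+\eta)\sqrt t$. Then $F$ can increase only at high times, and $F(t)\ge n^{43}\sqrt t/2$ at very high times. Let $s_*$ be the last high time in $(0,1]$.

Split $[2^{-j-1},2^{-j}]$ into $n^2$ equal pieces and use the reflection principle on each. This shows that the interval contains a high time with probability at most $\bar p=Cn^2e^{-a^2/2}$. Since $4^n\bar p\to0$, we may assume $s_*\le2^{-4^n}$.

For $j=n,2n,\dots$ up to $N$, the events $B_0(2^{-j-n})-B_0(2^{-j})\ge(a+2\eta)2^{-j/2}$ are independent. Each has probability at least $ce^{-a^2/2}/n$, so one of them occurs except with probability $e^{-cn}$. Under \eqref{eq:good} it makes $2^{-j}$ very high. So we may assume $s_*\ge2^{-N}$.

Next consider the first $s\in[2^{-j-1},2^{-j}]$, if there is one, with $-B_0(s)\ge(a-\eta)\sqrt s$. If $-B_0$ rises by a further $3\eta\sqrt s$ within time $s\eta/a$, there is a very high time in $[s,2s]$. By the strong Markov property this fails with conditional probability at most $3\sqrt{a\eta}$. Since $N\bar p\sqrt{a\eta}=O(n^{-1/2})$, we may assume that it fails for no $j\le N+1$.

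It follows that there is a very high time in $[s_*/4,s_*]$. If $L_0(s_*/2)=L_0(s_*)$, then $s_*/2$ is one. Otherwise $-B_0(s)\ge(a-\eta)\sqrt s$ for some $s\in[s_*/2,s_*]$. The preceding paragraph then gives a very high time in $[s_*/4,1]$, and it cannot exceed $s_*$.

Thus $F(s_*)\ge n^{43}\sqrt{s_*}/4\ge n^{10}\ell(s_*)$. Also $F(s_*)\le(n^{55}+1)b(s_*)$. The remaining claims follow from \eqref{eq:good}.
\end{proof}

\subsection{The computation}
From now on we work on the event of Lemma \ref{lem:reset}, and the argument is deterministic. We have $Y_g\ge0$, and $L_g$ increases only when $Y_g=0$. So on $[s_*,1]$ equation \eqref{eq:gate} gives
\begin{equation}\label{eq:rules}
0.9\,\ell-I_g\le L_g\le1.1\,\ell,\qquad L_g\text{ is constant while }I_g>1.1\,\ell .
\end{equation}
We say that $g$ \emph{moves} when $L_g$ increases, and is \emph{frozen} otherwise. By \emph{level $u$} we mean the first time at which $\ell=u$.

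Let $V_{-1}=F(s_*)$. For $k\ge0$, round $k$ ends at level $2nV_{k-1}$, and $V_k$ is the value of $L_{c_k}$ at that time. Round $0$ starts at $s_*$, and each later round starts when the previous one ends.

\begin{lemma}\label{lem:ring}
During round $k$, the only gates that move are those of layer $k$ that are true in $w_k$ and those of layer $k+1$ that are true in $w_{k+1}$. If the round ends by time $1$, then
\[
nV_{k-1}/3\le V_k\le2.2\,nV_{k-1},
\]
and at its end $L_g\ge V_k/7$ for every true gate $g$ of layer $k$.
\end{lemma}
\begin{proof}
We use induction on $k$ and write $V=V_{k-1}$. A gate that has not moved since $s_*$ has $L_g\le1.1\,n^{-10}V_{-1}$. A gate that last moved in round $i<k$ has $L_g\le2.2\,nV_{i-1}\le7V_i$. Two bounds follow at the start of round $k$.
\begin{itemize}
\item[1)] A gate of layer $k-1$ that is false in $w_{k-1}$ has not moved since round $k-1-P$, or since $s_*$. So it has $L_g\le n^{-4}V$.
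\item[2)] If $k\ge1$, then $F+\sum_{i\notin\{k-1,k\}}L_{c_i}\le1.1\,V_{k-2}$. Indeed, these terms are distinct numbers $V_i$ with $i\le k-2$, or belong to gates that have not moved since $s_*$.
\end{itemize}

Consider first the part of the round up to level $nV/2$. If $k=0$, then $F$ freezes every layer except layer $0$. If $k\ge1$, then $L_{c_{k-1}}\ge V$ freezes every layer except $k-1$ and $k$. So 2) persists. Since $\ell\ge2nV_{k-2}$, we get
\[
L_{c_k}\ge0.9\,\ell-1.1\,nV_{k-2}\ge0.35\,\ell,
\]
and this freezes layer $k-1$ as well.

A false gate of layer $k$ has a true input, so $I_g\ge n^2V/7$, and it is frozen for the whole round. A true gate of layer $k$ has only false inputs, so $I_g\le4V$ by 1) and 2). For $k=0$ the same bound holds because the gates outside layer $0$ have not moved. By \eqref{eq:rules}, every true gate of layer $k$ has $L_g\ge nV/3$ at level $nV/2$.

Between levels $nV/2$ and $2nV$, the bound $L_{c_k}\ge nV/3$ freezes every layer except $k$ and $k+1$. The false gates of layer $k+1$ are frozen by their true inputs in layer $k$. At the end of the round $V_k\le1.1\,\ell=2.2\,nV$, so $nV/3\ge V_k/7$.
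\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
By Lemmas \ref{lem:reset} and \ref{lem:ring}, time $1$ falls in a round $k\ge2^n+30$. The correct marked gate of layer $k-1$ has
\[
L_g(1)\ge V_{k-1}/7\ge\ell(1)/(14n).
\]
The incorrect marked gates have not moved since round $2^n$, so each has $L_g(1)\le n^{-10}\ell(1)$. Also $L_1,L_2\le b$. Thus at time $1$ the correct one of $Y_1,Y_2$ is at least $(n/14-0.1)\ell(1)$, and the other is at most $\ell(1)/2$. The gap exceeds $3$. For large $n$ this has probability at least $0.9$, which proves hardness.

A sample within Prokhorov distance $1/4$ of $Y(1)$ orders the first two coordinates correctly with probability at least $0.65$. If we stop the sampler at twenty times its expected running time, it is still correct with probability at least $0.6$. A polynomial-time sampler would therefore place the language in BPP.
\end{proof}

\section{Conclusions}
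In a fixed dimension, the completely-$\mathcal S$ condition alone makes exact simulation possible at a cost with all moments finite. The infinite expected cost in \cite{BM} comes from resolving the driving path, and it disappears when one refines the law instead. In growing dimension the obstacle is different, and it persists for approximate sampling, because the process can compute during its passage out of the origin.

We have not produced a practical sampler. We also do not know where hardness begins. The matrices of Theorem \ref{thm:hard} have negative principal minors, and it would be interesting to decide the question for matrices whose principal minors are all positive.

\appendix
\section*{Appendix}
Here we prove Lemma \ref{lem:reg}, Lemma \ref{lem:walk}(a) and Proposition \ref{prop:rate}. The transpose of a completely-$\mathcal S$ matrix is completely-$\mathcal S$ \cite{RW}. So for each nonempty $K$ there is a vector $v^K$, positive on $K$ and zero elsewhere, with $(R^Tv^K)_i\ge1$ for $i\in K$. The \emph{depth} of a point $x\in D_K$ is $\min_{i\in K}x_i$.

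We often use the fact that, for $r\le1$, the process $X$ stays within $cr$ of a given line segment of length $O(r)$, traversed in time of order $r^2$, with probability bounded below.

\begin{lemma}\label{lem:escape}
There is $c_0>0$ such that every $\ve$-path on $[0,1]$ with $\ve\le c_0$ and $\sup_t|x(t)-t\one|\le c_0$ ends at depth at least $c_0$.
\end{lemma}
\begin{proof}
Let $k=|K|$. Split $[0,1]$ into consecutive intervals of lengths $a_1,\dots,a_k$ with $a_{j+1}=a_j/(8\kappa)$, and put $c_0=a_k/(20\kappa)$. Suppose that $j-1$ coordinates exceed $c_0$ from the start of the $j$-th interval until time $1$. Let $K'$ consist of the other coordinates in $K$. Only coordinates in $K'$ are pushed from then on, so $v^{K'}\cdot y$ increases over the $j$-th interval by at least $(a_j-2c_0)\,v^{K'}\cdot\one$. Hence some coordinate in $K'$ ends that interval at a value at least $a_j-2c_0$. By \eqref{eq:osc} it later changes by at most $a_j/4+3\kappa c_0$, so it stays above $a_j/2>c_0$. Induction on $j$ finishes the proof.
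\end{proof}

By scaling, for $r\le1$ and from any starting point, with probability at least $c$ the process $Y^K$ reaches depth $c_0r$ in time $r^2$ while moving by at most $Cr$.

\begin{proof}[Proof of Lemmas \ref{lem:reg}(a) and \ref{lem:walk}(a)]
Let $r=|x-x'|\le1$. From $x$ or from $x'$, the process reaches depth $c_0r$ in time $r^2/2$, within distance $Cr$ of $x$, with probability at least $c$. From such a point, Brownian motion killed at the boundary has, after a further time $r^2/2$, density at least $cr^{-d}$ on the cube of side $r$ centred at $x+2r\one$. So the two laws at time $r^2$ can be coupled so that the new distance $r_1$ is zero with probability at least $c$. By \eqref{eq:osc}, $\E r_1\le Cr$. For small $\alpha$, H\"older's inequality gives
\[
\E r_1^\alpha\le(1-c)^{1-\alpha}(Cr)^\alpha\le(1-c/2)r^\alpha .
\]
Repeat this with $r_1,r_2,\dots$, until the copies meet or the next stage would end after time $t$. With $r_0=r$, they fail to meet with probability at most
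\[
\Pr\Big(\sum_jr_j^2>t\Big)\le t^{-\alpha/2}\sum_j\E r_j^\alpha\le C(r/\sqrt t)^\alpha .
\]

For the walk, replace every nonzero distance by its maximum with a large constant, and use stages of $2\lceil r^2\rceil$ steps. If the partial sums of the $\xi_k$ stay within a small multiple of $r$ of the line in Lemma \ref{lem:escape}, then $C(1+\max_k|\xi_k|)\le c_0r$. So that lemma applies to the polygonal interpolation of $W$. The walk is not pushed at depth greater than $1$, and the rest of the argument is unchanged.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reg}(b)]
Apply It\^o's formula to $\psi(Y_i)$, where $\psi''=1_I$ and $0\le\psi'\le|I|$. With \eqref{eq:osc}, this gives $\int_1^2\Pr(Y_i(t)\in I)\,dt\le C|I|$. Part (a) and the identity $P_{1+u}=P_uP_1$ give $\|P_{1+u}-P_1\|\le Cu^{\alpha/2}$ for $u\le1$. Averaging over $[1,1+u]$,
\[
\Pr(Y_i(1)\in I)\le C|I|/u+Cu^{\alpha/2}.
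\]
Take $u=|I|^{1/2}$.

In the open orthant the laws of $Y(t)$ solve the forward equation, which has constant coefficients, so they have a smooth density. Its integral over a parabolic cylinder of radius $\theta/2$ is at most $\theta^2$. The interior gradient estimate for the heat equation gives R3).
\end{proof}

We turn to Proposition \ref{prop:rate}, which is proved by induction on $|K|$. The case $K=\emptyset$ is trivial. If $K=\{i\}$, then $R_{ii}L_i(t)$ lies between $\sup_{s\le t}(-y_i-X_i(s))^+$ and this quantity plus $\ve$, which gives the claim.

From now on $|K|\ge2$, $Y=Y^K$, $v=v^K$ and $\phi(x)=v\cdot x$. On $D_K$ the function $\phi$ is comparable to $|x_K|$. For every $\ve$-solution, $\phi(Y^\ve)-v\cdot X$ is non-decreasing. So if $\tau_s$ is the first time at which $\phi\ge s$, and $s\le1$, then
\begin{equation}\label{eq:exit}
\E\tau_s\le Cs^2,\qquad\E\Osc(Y^\ve;[0,\tau_s])\le C(s+\ve).
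\end{equation}

\begin{lemma}\label{lem:visits}
For small $s$, an $\ve$-solution started on $\{\phi=s\}$ stays in $\{\phi>s/2\}$ for two units of time with probability at least $cs^{1-\beta}$.
\end{lemma}
\begin{proof}
Start on $\{\phi=a\}$, and let $\tau$ be the exit time of $\phi$ from $(a/2,2a)$. Fix $i\in K$. Since $|K|\ge2$, there is a vector $z$ with $\phi(z)=0$ and $z_i=-1$. With probability at least $c$, the process $X$ stays within $c'a$ of the segment from $0$ to $(2a/v_i)z$ during $[0,a^2]$, where $c'$ is small. On this event $\sum_jL_j$ must reach $c'a$, since otherwise the $i$-th coordinate would become negative. Until it does, $|\phi-a|<a/2$. So $\E\sum_jL_j(\tau)\ge ca$, and for $a$ below some constant $s_0$,
\[
\E\phi(Y^\ve(\tau))\ge a+ca-Ca^2\ge(1+c/2)a .
\]
Hence the exit is upward with probability at least $1/3+c''$. For small $\beta$ it follows that $\phi^{1-\beta}$ is a submartingale along the successive levels $2^js$. So $\phi$ reaches $s_0$ before $s/2$ with probability at least $cs^{1-\beta}$. From there it stays above $s_0/2$ for two units of time with probability at least $c$.
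\end{proof}

A bounded function $h$ of $x_K$ is \emph{harmonic} in a relatively open set $U\subset D_K$ if $h(Y)$ is a martingale until $Y$ leaves $U$, from every starting point in $U$. Suppose that $x,x'$ are at distance at least $\rho$ from $D_K\setminus U$, with $|x-x'|\le\rho\le1$. At these points $|h-P^K_th|\le C\|h\|e^{-c\rho^2/t}$. Taking $t=\rho|x-x'|$ in Lemma \ref{lem:reg}(a) gives, with $\gamma=\alpha/2$,
\begin{equation}\label{eq:holder}
|h(x)-h(x')|\le C\|h\|\,(|x-x'|/\rho)^\gamma .
\end{equation}

\begin{lemma}\label{lem:harnack}
If $a\le1$ and $h\ge0$ is harmonic in $\{a/2<\phi<2a\}$, then $\sup_{\phi=a}h\le C\inf_{\phi=a}h$.
\end{lemma}
\begin{proof}
We work in the coordinates of $K$. Let $x_*$ be the barycentre of the simplex $\{\phi=a\}$. At positive depth, $h$ solves an elliptic equation with constant coefficients. Suppose that $x$ has depth at least $\theta a$ and that $|\phi(x)-a|\le a/4$. Chaining the classical Harnack inequality along the segment from $x$ to $x_*$ gives
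\[
c\,\theta^Ch(x_*)\le h(x)\le C\theta^{-C}h(x_*).
\]

Start $Y$ at a point $x$ with $\phi(x)=a$, and put $r_j=c'a/j^2$ with $c'$ small. In stage $j$, run $Y$ until it has depth $c_0r_j$ or more, which we call success, or until it has moved by $Cr_j$. By Lemma \ref{lem:escape} each stage succeeds with conditional probability at least $c$. The total displacement keeps $|\phi-a|\le a/4$. Optional stopping at the first success gives
\[
ch(x_*)\le h(x)\le\sum_j(1-c)^{j-1}Cj^Ch(x_*)\le Ch(x_*).\qedhere
\]
\end{proof}

Let $8r\le s\le1/2$, and let $\sigma$ be the first time at which $\phi(Y)\le r$. For a function $H$ of $x_K$ with $\|H\|\le1$, define
\[
h(x)=\E_xH(Y(\tau_{2s})),\qquad h_0(x)=\E_x[H(Y(\tau_{2s}));\tau_{2s}<\sigma],\qquad e(x)=\Pr_x(\tau_{2s}<\sigma).
\]

\begin{lemma}\label{lem:vertex}
Let $\eta=C(r/s)^\beta$. There is $a\in[-1,1]$ such that $w=h_0-ae$ satisfies
\[
|w|\le\eta e\ \text{ on }\{\phi\le2r\},\qquad|h-a-w|\le\eta\ \text{ on }\{\phi\le2s\}.
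\]
Also $|w|\le2e$, and $e\le C(\rho/r)^\beta$ on $\{\phi\le r+\rho\}$.
\end{lemma}
\begin{proof}
Let $j\ge1$ with $2^jr\le s$. Let $m_-$ and $m_+$ be the infimum and supremum of $h_0/e$ on $\{r<\phi\le2^{j+1}r\}$. Apply Lemma \ref{lem:harnack} on $\{\phi=2^jr\}$ to $h_0-m_-e$, to $m_+e-h_0$ and to $e$. One of the first two functions is at least $c(m_+-m_-)e$ on that whole level. Since all three vanish on $\{\phi\le r\}$, optional stopping extends this bound to $\{r<\phi\le2^jr\}$. So the oscillation of $h_0/e$ shrinks by a factor $1-c$ at each dyadic step inward. This proves the first bound.

By the strong Markov property,
\[
h(x)-a=w(x)+\E_x[(h-a)(Y(\sigma));\sigma<\tau_{2s}].
\]
Let $m$ be the supremum of $|h-a|$ on $\{\phi\le2r\}$, which equals its supremum on $\{\phi=2r\}$. On that level $|h-a|\le\eta e+(1-e)m$, and $e$ is bounded away from zero. So $m\le\eta$, and the second bound follows.

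The bound $|w|\le2e$ is clear. For the last bound, let $r<\phi(x)\le r+u$ with $u\le cr$. By Lemma \ref{lem:escape}, with probability at least $c$ the process reaches a point $x'$ of depth at least $c_0u$, while keeping $\phi\le r+Cu$. With probability at least $c$, its $K$-coordinates then stay within $c'u$ of the segment from $x'_K$ to $(1-(C+1)u/r)x'_K$. This segment has length $O(u)$ and depth at least $c_0u/2$, and it ends in $\{\phi\le r-u\}$. So $\phi$ falls to $r$ before exceeding $r+C'u$ with probability at least $c$. Iterating over $u=\rho,C'\rho,C'^2\rho,\dots$ proves the claim.
\end{proof}

The next lemma is where the induction hypothesis enters. Away from $\{\phi=0\}$, some face is out of reach for a short time.

\begin{lemma}\label{lem:transfer}
Assume Proposition \ref{prop:rate} for the proper subsets of $K$. Let $\rho\le1$, and let $U\subset\{\phi>\rho\}$ be relatively open. Let $u(t,x)$ and $g(t,x)$ be bounded by $1$, with $g$ being $1$-Lipschitz and $u$ being $\gamma$-H\"older with constant $1/\rho$. Suppose that $u(t,Y(t))+\int^tg(t',Y(t'))\,dt'$ is a martingale until $Y$ leaves $U$, from every starting time and point. If $Y^\ve$ starts at $y$ and stays at distance at least $\rho$ from $D_K\setminus U$ before a stopping time $\tau$, then
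\[
\Big|\E\Big[u(\tau,Y^\ve(\tau))+\int_0^\tau g(t,Y^\ve(t))\,dt\Big]-u(0,y)\Big|\le C(1+\E\tau)\,\ve^\beta\rho^{-C}.
\]
\end{lemma}
\begin{proof}
By mollification, the induction hypothesis applies to the test functions $u(t,\cdot)$, extended to $\R^d$, with error $C\ve^{\delta'}/\rho$ for some $\delta'\in(0,1)$. Put $\Delta=\ve^{\delta'/2}$. We may assume that $\ve$ is small and that $\rho>\Delta^{1/4}$, since otherwise the claim is trivial for large $C$.

Consider a step of length $\Delta$ from a point $x$ at distance at least $\rho$ from $D_K\setminus U$. Some $i\in K$ has $x_i\ge c\rho$. By \eqref{eq:osc}, except with probability $C\Delta^2$, both $Y^\ve$ and $Y$ stay in $U$ and keep their $i$-th coordinate above $c\rho/2>\ve$ during the step. If that coordinate falls to $c\rho/2$, continue the process as a copy of $Y^{K\setminus\{i\}}$. Both processes then become $\ve$-solutions for $K\setminus\{i\}$, and the induction hypothesis compares each of them with $P_\Delta^{K\setminus\{i\}}$. For both, the integral of $g$ over the step has mean $\Delta g(t,x)+O(\Delta^{3/2})$.

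So the expression in brackets has conditional mean increment $O(\ve^{\delta'}/\rho+\Delta^{3/2})$ over each step $[k\Delta,(k+1)\Delta]$ with $k\Delta<\tau$. The expected number of such steps is at most $1+\E\tau/\Delta$. Rounding $\tau$ up to a multiple of $\Delta$ costs $C\Delta^{\gamma/2}/\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
Let $g(t,x)$ be $1$-Lipschitz, bounded by $1$, and zero for $t\ge2$. Put
\[
u(t,x)=\E_x\int_0^\infty g(t+t',Y(t'))\,dt',\qquad\mathcal M(t)=u(t,Y^\ve(t))+\int_0^tg(t',Y^\ve(t'))\,dt' .
\]
By translation invariance, $u$ is Lipschitz in $t$ and in the coordinates outside $K$. By Lemma \ref{lem:reg}(a) it is $\alpha$-H\"older in $x$. We shall show that
\begin{equation}\label{eq:goal}
|\E\mathcal M(2)-\mathcal M(0)|\le C\ve^{\beta'}
\end{equation}
for some $\beta'>0$. We use scales $\ve\ll\rho\ll r\ll s$, to be fixed at the end.

A \emph{block} starts when $\phi(Y^\ve)\le r$ and ends at the next time at which $\phi(Y^\ve)=s$. By Lemma \ref{lem:visits}, the expected number of blocks starting before time $2$ is at most $Cs^{\beta-1}$. Note that $\mathcal M$ is constant after time $2$. On each gap before, between or after blocks, cut off at time $2$, Lemma \ref{lem:transfer} with $U=\{\phi>r/2\}$ bounds the conditional mean increment of $\mathcal M$ by $C\ve^\beta\rho^{-C}$.

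Now condition on the past at the start of a block. Let the block start at time $t_0$ at the point $z$, and let it end at time $t_1$. Put $H(x)=u(t_0,x_K,z_{K^c})$, and apply Lemma \ref{lem:vertex} to $H/2$, absorbing the factor $2$ into the constants. By \eqref{eq:exit} and the Lipschitz properties of $u$, we have $H=h+O(s)$ on $\{\phi\le2s\}$. For the same reasons, and since $w(z)=0$,
\begin{equation}\label{eq:block}
\E\mathcal M(t_1)-\mathcal M(t_0)=\E h(Y^\ve(t_1))-h(z)+O(s)=\E w(Y^\ve(t_1))+O(s+\eta).
\end{equation}

Within the block, a \emph{cycle} starts when $\phi=2r$ and ends when $\phi$ next equals $r+\rho$ or $s$. Let $\sigma_1,\sigma_2,\dots$ be the starting times of the cycles. Each is preceded by a rise of $\phi$ by at least $r/2$, which by \eqref{eq:osc} lasts at least $cr^2$ with conditional probability at least $1/2$. By \eqref{eq:exit}, the expected number of cycles is at most $Cr^{-2}$.

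Let $\psi$ be $w$ or $e$. By \eqref{eq:holder}, the restriction of $\psi$ to $U=\{r+\rho/2<\phi<3s/2\}$ extends to a bounded $\gamma$-H\"older function with constant $C\rho^{-\gamma}$. So Lemma \ref{lem:transfer} applies to each cycle, with $g=0$ and with $c\rho$ in place of $\rho$. At the end of every cycle but the last, $|\psi|\le C(\rho/r)^\beta$. Summing over the cycles,
\[
\E\psi(Y^\ve(t_1))=\E\sum_k\psi(Y^\ve(\sigma_k))+O(\mathcal E),\qquad\mathcal E=r^{-2}\big(\ve^\beta\rho^{-C}+(\rho/r)^\beta\big).
\]
Use this first for $w$, then use $|w|\le\eta e$ on $\{\phi=2r\}$, and then use it for $e\le1$. We obtain
\[
|\E w(Y^\ve(t_1))|\le\eta(1+C\mathcal E)+C\mathcal E .
\]

Choose $r$ to be a large power of $s$, $\rho$ a large power of $r$, and $\ve$ a large power of $\rho$, so that $\eta$ and $\mathcal E$ are $O(s)$. This defines $s$ as a fixed positive power of $\ve$. By \eqref{eq:block}, each block and each gap contributes $O(s)$. The total is $O(s^\beta)$, which proves \eqref{eq:goal}.

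Finally, given $t\le1$ and $f$, take $g(t',x)=(\theta-|t'-t-\theta|)^+f(x)$ with $\theta\le1/2$. By \eqref{eq:osc},
\[
\theta^{-2}\E\mathcal M(2)=\E f(Y^\ve(t))+O(\sqrt\theta+\ve),\qquad\theta^{-2}\mathcal M(0)=P_t^Kf(y)+O(\sqrt\theta).
\]
The choice $\theta=\ve^{\beta'/4}$ completes the induction.
\end{proof}

\end{document}
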